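# Learning Directed Information Graphs of Unstable Networks in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to recover the directed information graph of a sparse Gaussian autoregressive network of $m$ processes from one trajectory. Existing efficient methods that use $O(\log m)$ time steps assume stability. We replace stability by a much weaker condition on the coefficient matrix $C$: some polynomial $r$ of bounded degree, with maximum modulus one on the unit circle, satisfies $\|r(C)\|\le 1-\eta$. Under this condition we recover the graph in polynomial time from $O(\log m)$ steps, which is the optimal order. The condition holds for every symmetric network of bounded norm and for large classes of directed networks, including ones that never mix or that grow exponentially. The algorithm does not need to know $r$. When the condition fails it may abstain, but it is unlikely to return a wrong graph. Lastly, we show that for every $r$, allowing $\eta=0$ makes the problem at least as hard as sparse linear regression with an ill-conditioned Gaussian design.

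## I. Introduction

Many networks operate at or beyond the edge of stability. Phase angles in a power grid drift, opinions in a consensus process wander together, and prices follow common trends or form bubbles. A researcher who wants to know which agents influence which others usually has one recording, much shorter than the number of agents.

Quinn, Kiyavash, and Coleman [1] developed directed information graphs for this question. Their bounded in-degree algorithm searches over all parent sets, and their logarithmic sample bounds assume stationarity and ergodicity. Their autoregressive simulations rescale the coefficients to enforce stability. Convex methods avoid the search, but their guarantees deteriorate as the network approaches instability.

The difficulty is that each variable can be enormous compared with the fresh noise that reveals its influence. We ask when an efficient algorithm can nevertheless find the graph from a short recording.

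### A. Our Contribution

For first-order Gaussian networks, we show that one polynomial inequality suffices (Theorem V.3). The trajectory length is logarithmic in $m$ and polynomial in the degree of the graph. The exponent of the running time does not depend on that degree. No mixing time, condition number, incoherence, or faithfulness assumption appears.

The proof has two parts.

1. From the polynomial we construct a space of temporal filters whose dimension is proportional to the trajectory length. Every process has bounded variance on this space, even if the network is explosive.
2. We give a linear program that recovers the directed edges from any such space. Its accuracy depends on the size of the filtered data, which the algorithm can check.

We also show that the strict inequality cannot be dropped without solving a well-known open problem in sparse regression (Theorem VI.1). This is a reduction, not an unconditional lower bound, and we do not settle that problem.

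### B. Organization

Section II fixes notation, and Section III describes the model. Section IV gives results valid for all dynamics. Section V contains the main theorem, and Section VI gives its limits. The longer proofs are in the appendices.

### C. Related Work

*1) Sparse autoregression.* Logarithmic sample bounds for convex estimators appear in [2]–[5]. They assume stability, as do the frequency-domain methods [6], [7], which use the inverse spectral density. The survey [8] discusses how efficient sparse estimators depend on the mixing time. To our knowledge, no earlier polynomial-time guarantee at logarithmic length covers explosive networks.

*2) Identification without mixing.* Least squares handles marginally stable systems [9] and certain explosive ones [10], but needs at least $m$ steps. It can be inconsistent when an explosive eigenvalue is repeated [10], a case that our theorem covers.

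Marsden and Hazan [11] use polynomials that are small on the spectrum to predict marginally stable systems. Our filters share that idea, but graph recovery requires a large orthonormal family of them. Our condition says that the polynomial numerical hull of $C$, a notion from iterative linear algebra [12], omits a point of the unit circle.

*3) Gaussian graphical models.* From independent samples, exhaustive search needs no condition number [13]. We know of no published algorithm achieving this in time polynomial in both dimension and sparsity; see [14]–[16]. Recent work obtains mixing-free algorithms from single-site Glauber dynamics [17], [18]. Those methods isolate individual updates, which is impossible when all processes update together.

Our estimator combines the score identity behind pseudo-likelihood and score matching [19], [20] with the linear programs of [21], [22].

## II. Background

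- We write $[m]=\{1,\dots,m\}$. Logarithms are natural.
- The symbol $\|\cdot\|$ denotes the Euclidean norm or the operator norm.
- A polynomial $f$ is identified with its coefficient vector. We write $\oint$ for the average over the unit circle, so $\|f\|^2=\oint|f|^2$.
- A real polynomial is *normalized* if its maximum modulus on the unit circle is one.
- The state at time $t$ is $X_t\in\mathbb R^m$. The $i$th process is $\mathbf X_i=(X_{i,1},\dots,X_{i,n})^\top$, and $\mathbf X\in\mathbb R^{mn}$ is the whole trajectory.
- The directed information graph [1] has an edge $j\to i$, for $j\ne i$, when
$$\mathrm I(\mathbf X_j\to\mathbf X_i\,\|\,\mathbf X_{[m]\setminus\{i,j\}})=\sum_{t=1}^n \mathrm I\big(X_j^{t-1};X_{i,t}\mid X^{t-1}_{[m]\setminus\{j\}}\big)>0 .$$
The parent set of $i$ is denoted $A(i)$.

We use two standard bounds [23]. For $Z\sim\mathcal N(0,I_k)$ and a fixed matrix $F$,
$$\mathbb P\big(\|Z\|>\sqrt k+\sqrt{2u}\big)\le e^{-u},\tag{1}$$
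$$\mathbb P\big(|Z^\top FZ-\operatorname{tr}F|>2\|F\|_{\mathrm F}\sqrt u+2\|F\|u\big)\le 2e^{-u}.\tag{2}$$

## III. Autoregressive Networks and Directed Information Graphs

**Assumption 1.** The network satisfies
$$X_t=CX_{t-1}+N_t,\qquad t=1,\dots,n,$$
where the $N_t$ are independent $\mathcal N(0,D)$. The unknown matrix $D$ is diagonal, with $I\preceq D\preceq\sigma^2I$. Each row and column of $C$ has at most $K$ nonzero entries, and $\|C\|\le\beta$ for some $\beta\ge1$.

The initial state $X_0$ is fixed and unknown. A random initial state independent of the noise is handled by conditioning. Diagonality of $D$ is the strict causality assumption of [1]. Throughout,
$$\alpha:=\frac1{1+\beta}\le\frac12,\qquad s:=(K+1)^2 .$$

**Lemma III.1.** For $n\ge2$, $A(i)=\{j\ne i:C_{ij}\ne0\}$.

*Proof.* The $t$th term of the directed information is $\frac12\log(1+C_{ij}^2v_{t-1}/D_{ii})$. Here $v_t$ is the variance of $X_{j,t}$ given the other processes up to time $t$. For $t\ge1$, the noise $N_{j,t}$ is independent of those variables and $X_{t-1}$ jointly. Hence $v_t\ge D_{jj}>0$. ∎

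Arbitrarily weak edges cannot be detected from finite data, so we fix a resolution $a\in(0,1]$.

**Definition III.2.** An output $\{\widehat A(i)\}_{i=1}^m$ is *correct* if, for every $i$,
$$\{j\ne i:|C_{ij}|\ge a\}\subseteq\widehat A(i)\subseteq A(i).$$

If all edge weights have magnitude at least $a$, a correct output is the exact graph.

The covariance of the trajectory can be exponentially large. Its inverse is always bounded and sparse. Let $J$ be that inverse, and define the *score* $\mathbf S:=J(\mathbf X-\mathbb E\mathbf X)$. Then $\operatorname{Cov}(\mathbf S)=J$ and $\operatorname{Cov}(\mathbf S,\mathbf X)=I$.

**Lemma III.3.** We have $J\preceq\alpha^{-2}I$, and $J$ vanishes between times that differ by more than one. For $2\le t\le n-1$,
$$S_t=-D^{-1}CX_{t-1}+(D^{-1}+C^\top D^{-1}C)X_t-C^\top D^{-1}X_{t+1}.\tag{3}$$

*Proof.* Let $T(x_1,\dots,x_n)=(x_1,x_2-Cx_1,\dots,x_n-Cx_{n-1})$. Then $\|T\|\le1+\beta$ and $T(\mathbf X-\mathbb E\mathbf X)=(N_1,\dots,N_n)$. Thus $J=T^\top(I\otimes D^{-1})T$, which gives the first two claims. It also gives $S_t=D^{-1}N_t-C^\top D^{-1}N_{t+1}$, and (3) follows. ∎

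Write row $i$ of (3) as
$$S_{i,t}=\sum_{j\in[m]}\ \sum_{h\in\{-1,0,1\}}\theta_i(j,h)\,X_{j,t+h}.$$
The vector $\theta_i\in\mathbb R^{3m}$ has at most $K+(1+K^2)+K=s$ nonzero entries. Moreover,
$$\theta_i(j,-1)=-C_{ij}/D_{ii}.\tag{4}$$
It therefore suffices to estimate $\theta_i$.

## IV. Graphical Model Identification – General

### A. Exhaustive Search

We first note that instability causes no statistical difficulty. The following adapts the argument of [13] to the trajectory.

**Proposition 1.** Under Assumption 1, best-subset regression returns a correct output with probability at least $1-\delta$ when $n\ge c\,s\sigma^6\alpha^{-6}a^{-2}\log(3m/\delta)$, for an absolute constant $c$.

The proof is in Appendix A. This search takes time $m^{O(K^2)}$. We next remove that cost.

### B. Algorithm 1 – Filtered Scores

Let $\mathcal Q\subseteq\mathbb R^{n-2}$ be a $k$-dimensional space of filters, chosen without looking at the data. Let $\Pi$ be the orthogonal projection onto $\mathcal Q$. For $h\in\{-1,0,1\}$, define the window $R_hx=(x_{2+h},\dots,x_{n-1+h})^\top$. Set
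$$\widehat\Gamma_{(j,h),(j',h')}=\frac1k(R_h\mathbf X_j)^\top\Pi R_{h'}\mathbf X_{j'},\qquad H_{hh'}=\frac1k\operatorname{tr}(R_h^\top\Pi R_{h'}).$$
The $3\times3$ matrix $H$ is known and has unit diagonal. Let $h_0$ be its least eigenvalue. Define $b_i(j,h)=\mathbf 1\{j=i\}H_{0h}$.

Since $\operatorname{Cov}(\mathbf S,\mathbf X)=I$, we have $\mathbb E[\widehat\Gamma]\theta_i=b_i$, whatever the dynamics. Algorithm 1 solves an empirical version of this equation.

> **Algorithm 1. FilteredScore**
>
> **Input:** trajectory, $\mathcal Q$, level $B\ge1$, and $\beta,\sigma,a,\delta$.
>
> 1. Set $u\leftarrow\log(42m^2/\delta)$ and $\omega\leftarrow B\sqrt{u/k}$.
> 2. If a diagonal entry of $\widehat\Gamma$ exceeds $B^2$, abstain.
> 3. For each $i$, let $\widehat\theta_i$ minimize $\|\theta\|_1$ subject to $\|\widehat\Gamma\theta-b_i\|_\infty\le2\omega/\alpha$. Abstain if this is infeasible.
> 4. Return $\widehat A(i)=\{j\ne i:|\widehat\theta_i(j,-1)|>a/(2\sigma^2)\}$ for each $i$.

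**Theorem IV.1.** Suppose Assumption 1 holds and
$$k\ge\left(\frac{64\,s\,\sigma^2B}{\alpha^3h_0\,a}\right)^2u.\tag{5}$$
With probability at least $1-\delta$, Algorithm 1 either abstains in line 2 or returns a correct output.

The proof is in Appendix B. The next lemma shows that $h_0$ is never an obstacle when $\mathcal Q$ is large.

**Lemma IV.2.** If $k\ge\gamma n$, then $h_0\ge2^{-13}\gamma^4$.

The proof is in Appendix C. It remains to find a large space on which the test in line 2 is passed.

## V. Graphical Model Identification – Constrained Dynamics

### A. Polynomial Margins

**Definition V.1.** Let $d\ge1$ and $0<\eta\le1$. The matrix $C$ has a *$(d,\eta)$-margin* if some normalized polynomial $r$ of degree at most $d$ satisfies $\|r(C)\|\le1-\eta$.

The choice $r(z)=z^d$ is the usual quantitative stability condition. Other choices admit eigenvalues on and outside the unit circle.

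**Proposition 2.** Let $\|C\|\le\beta$.

1. If $C$ is symmetric, it has a $(2,1/(1+\beta^2))$-margin.
2. If $\|C-I\|\le2(1-\eta)$, it has a $(1,\eta)$-margin.
3. If $C+C^\top\succeq-2(1-\epsilon)I$ with $0<\epsilon\le1$, it has a $(1,\epsilon^2/(8\beta^2))$-margin.
4. Let $\Omega\subset\mathbb C$ be compact and closed under conjugation. Suppose some point of the unit circle lies in the unbounded component of $\mathbb C\setminus\Omega$. Then all normal $C$ with spectrum in $\Omega$ have a $(d,\eta)$-margin, with $d,\eta$ depending only on $\Omega$.

*Proof.* For 1, take $r=(\beta^2-z^2)/(1+\beta^2)$. For 2, take $r=(z-1)/2$.

For 3, take $r=(z-c)/(1+c)$ with $c=\beta^2/\epsilon$. Then
$$\|C-cI\|^2\le\beta^2+2c(1-\epsilon)+c^2=(1+c)^2-(1+\beta^2),$$
and $(1+\beta^2)/(2(1+c)^2)\ge\epsilon^2/(8\beta^2)$.

For 4, let $z_0$ be the given point. Runge's theorem gives a polynomial $f$ with $|f(z_0)|\ge4$ and $|f|\le1$ on $\Omega$. Write $f=f_1+\mathrm if_2$, where $f_1,f_2$ have real coefficients. Both are bounded by one on $\Omega$, and one has modulus at least two at $z_0$. Normalize that one. ∎

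Part 2 includes the Euler discretization $C=I+hF$ of any directed linear diffusion, stable or not, whenever $h\|F\|$ is bounded away from two from below.

### B. Filters from a Polynomial

Given $d$, $\eta$, and $\beta$, define
$$\gamma=\frac{\eta}{32d\log(144d\beta/\eta)},\quad k=\lceil\gamma n\rceil,\quad \ell=\Big\lfloor\frac n{2d}\Big\rfloor,\quad B=\frac{19\sigma d^2\beta^{d-1}}{\eta}.\tag{6}$$
For a nonzero real polynomial $r$ of degree at most $d$, let
$$\mathcal Q(r)=\{r^\ell v:\ v\text{ real},\ \deg v<k\}.$$
When $n\ge4/\gamma$, these polynomials have degree at most $n-3$. They form a $k$-dimensional subspace of $\mathbb R^{n-2}$.

**Lemma V.2.** Suppose Assumption 1 holds and $r$ witnesses a $(d,\eta)$-margin. Let $n\ge4/\gamma$ and $n\ge(32d/\eta)\log\|X_0\|$. For $\mathcal Q=\mathcal Q(r)$, all diagonal entries of $\widehat\Gamma$ are at most $B^2$ with probability at least $1-3me^{-k/2}$.

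The proof is in Appendix D. The factor $r^\ell$ suppresses the network's own modes exponentially. The factor $v$ has too small a degree to undo this, yet it supplies $\gamma n$ independent directions.

### C. Algorithm 2 – Unknown Polynomial

Let $\mathcal G$ be the set of nonzero polynomials of degree at most $d$ whose coefficients are multiples of $\eta/(4(d+1)\beta^d)$ in $[-1,1]$. Its size does not depend on $m$, $n$, or $K$.

> **Algorithm 2. PolynomialFilter**
>
> **Input:** trajectory and $d,\eta,\beta,\sigma,a,\delta$.
>
> 1. Compute $\gamma,k,\ell,B$ from (6), with $\eta/2$ in place of $\eta$.
> 2. For each $r\in\mathcal G$, run Algorithm 1 with $\mathcal Q(r)$, level $B$, and confidence parameter $\delta/(2|\mathcal G|)$.
> 3. Return the first output obtained. Abstain if there is none.

**Theorem V.3.** Suppose Assumption 1 holds and, with $\gamma,B$ as in line 1,
$$n\ge2^{38}\,\frac{s^2\sigma^4B^2}{\alpha^6\gamma^9a^2}\,\log\frac{84\,|\mathcal G|\,m^2}{\delta}.\tag{7}$$

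1. For every $C$ and $X_0$, the probability that Algorithm 2 returns an incorrect output is at most $\delta$.
2. If $C$ has a $(d,\eta)$-margin and $n\ge(64d/\eta)\log\|X_0\|$, it returns a correct output with probability at least $1-\delta$.

For fixed $d$, the running time is polynomial in $m,n,\beta,1/\eta$, and the required length is
$$\operatorname{poly}(K,\beta,\sigma,1/\eta)\,\frac{\log(2m/\delta)}{a^2}+O\!\left(\frac{\log(1+\|X_0\|)}{\eta}\right).$$

*Proof.* By Lemma IV.2 and (7), every call satisfies (5). Theorem IV.1 and a union bound show that, with probability at least $1-\delta/2$, every call either abstains in line 2 or is correct. This proves part 1.

Let $r$ witness the margin. Its coefficients lie in $[-1,1]$, since it is normalized. Rounding them toward zero gives $r'\in\mathcal G$ with
$$\|r'(C)\|\le1-3\eta/4,\qquad \max_{|z|=1}|r'(z)|\ge1-\eta/4 .$$
After normalization, which does not change $\mathcal Q(r')$, this polynomial witnesses a $(d,\eta/2)$-margin. By Lemma V.2, its call passes line 2 except with probability $3me^{-k/2}\le\delta/2$. This proves part 2.

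Each call forms one projection and solves $m$ linear programs with $O(m)$ variables and constraints. Finally, $|\mathcal G|\le(1+8(d+1)\beta^d/\eta)^{d+1}$. ∎

As is customary, we ignore the rounding of real-valued data. The constants and exponents in (7) have not been optimized.

**Corollary V.4.** Every symmetric network satisfying Assumption 1, with $\|X_0\|\le m^{O(1)}$, can be learned in polynomial time from $\operatorname{poly}(K,\beta,\sigma)\,a^{-2}\log(2m/\delta)$ steps.

*Proof.* Combine Theorem V.3 with part 1 of Proposition 2. ∎

**Remark 1.** The unadjusted Langevin chain of a Gaussian graphical model with precision matrix $\Theta$ has $C=I-h\Theta$. Corollary V.4 recovers the graph of $\Theta$ from this chain with no dependence on the least eigenvalue of $\Theta$. It applies even when the step size makes the chain diverge.

## VI. Limits of Efficient Identification

### A. The Boundary Case

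Consider the following problem.

**Problem 1.** We are given a $p\times p$ matrix $\Sigma$ with $2I\preceq\Sigma\preceq\kappa I$, and independent samples
$$x\sim\mathcal N(0,\Sigma),\qquad y=w^\top x+\mathcal N(0,1).$$
The vector $w$ has $\|w\|\le1$ and at most $K$ nonzero entries, each of magnitude at least $a$, where $K\ge2$. Find its support.

Exhaustive search solves this with $O(Ka^{-2}\log p)$ samples. Removing the dependence on conditioning in polynomial time is the question studied in [14]–[16].

**Theorem VI.1.** Fix any normalized polynomial $r$. Consider the networks satisfying Assumption 1 with $\beta=\sigma=1$, $\|X_0\|\le5m$, and $\|r(C)\|\le1$. Suppose a polynomial-time algorithm is correct with probability at least $0.9$ on each of them, given $\operatorname{poly}(K,1/a,\log m)$ steps.

Then Problem 1 can be solved with probability at least $0.8$, in time $\operatorname{poly}(p,\kappa,1/a)$, from $\operatorname{poly}(K,1/a,\log(p\kappa))$ samples.

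The proof is in Appendix E. Thus, for each $r$, the constraint $\|r(C)\|\le\lambda$ gives an efficiently learnable class for every fixed $\lambda<1$, and contains Problem 1 at $\lambda=1$. By Proposition 1, any barrier at $\lambda=1$ is computational.

### B. Sample Complexity

**Proposition 3.** For $a\le1/2$ and large $m$, any method that is correct with probability at least $1/2$ on all symmetric networks needs $n=\Omega(a^{-2}\log m)$.

*Proof.* Take $X_0=0$, $D=I$, and $C=a(e_1e_j^\top+e_je_1^\top)$, with $j$ uniform on $\{2,\dots,m\}$. The divergence of each trajectory law from the law with $C=0$ is
$$\frac12\sum_t\mathbb E\|CX_{t-1}\|^2\le\frac{na^2}{1-a^2}\le\frac43na^2 .$$
Fano's inequality gives $\frac43na^2+\log2\ge\frac12\log(m-1)$. ∎

## VII. Conclusion and Future Directions

Stability is not needed to learn a sparse Gaussian network efficiently from a short trajectory. One polynomial that is smaller at $C$ than on the unit circle suffices, and the boundary case contains ill-conditioned sparse regression.

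Two restrictions remain. Our bounds depend on out-degrees, so they do not cover networks with large hubs. They also concern Markov order one, and higher orders require a further idea. For example, take $X_t=cPX_{t-1}+X_{t-2}+N_t$ with unit noise, where $P$ is a symmetric permutation matrix. Its interior score is $(2+c^2)X_t-X_{t-2}-X_{t+2}$, which does not involve $P$.

## Appendix A: Proof of Proposition 1

Fix $i$ and let $\tau=\theta_i(i,0)$, so $\sigma^{-2}\le\tau\le\alpha^{-2}$. Use the $n'=\lfloor n/3\rfloor$ times $t=2,5,\dots,3n'-1$. Let $U_t$ be $(X_{t-1},X_t,X_{t+1})$ with $X_{i,t}$ deleted. By (3),
$$X_{i,t}=\phi^\top U_t+S_{i,t}/\tau$$
for an $s$-sparse vector $\phi$.

Let $U$ have rows $U_t^\top$. Its entries are distinct coordinates of $\mathbf X$, and none is a response. By Lemma III.3, the errors $S_{i,t}/\tau$ are independent of each other and of $U$. Their variance is $1/\tau\le\sigma^2$.

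Let $\widehat\phi$ be the $s$-sparse least squares estimate. Comparing its residual with that of $\phi$ shows that $\|U(\widehat\phi-\phi)\|$ is at most twice the largest projection of the error vector onto the span of $2s$ columns. By (1) and a union bound, with probability at least $1-\delta/2$, for all $i$,
$$\|U(\widehat\phi-\phi)\|\le c_1\sigma\sqrt{s\log(3m/\delta)} .$$

Given all other coordinates of $\mathbf X$, a column of $U$ is Gaussian. Its covariance is the inverse of a principal submatrix of $J$, and so is at least $\alpha^2I$. By Anderson's inequality, its squared distance from the span of any fixed $2s-1$ other columns stochastically dominates $\alpha^2\chi^2_{n'-2s}$. For $n'\ge4s$, this is at least $\alpha^2n'/4$ except with probability $e^{-n'/32}$.

A second union bound gives
$$\|\widehat\phi-\phi\|_\infty\le\frac{2c_1\sigma}{\alpha}\sqrt{\frac{s\log(3m/\delta)}{n'}} .$$
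The coefficient of $X_{j,t-1}$ is $C_{ij}/(D_{ii}\tau)$. It has magnitude at least $a\alpha^2/\sigma^2$ when $|C_{ij}|\ge a$. For $c$ large enough, thresholding at half this value is correct. ∎

## Appendix B: Proof of Theorem IV.1

Condition (5) implies $u\le k$. Call the trajectory *quiet* if it passes line 2, that is, if $\|\Pi R_h\mathbf X_j\|^2\le B^2k$ for all $j,h$.

*Step 1: the true vector is feasible.* Fix $i,j,h$. Let $F$ be the map on $\mathbb R^{mn}$ that sends process $j$ to process $i$ by $R_0^\top\Pi R_h$ and is zero otherwise. Then $\|F\|\le1$, $\operatorname{rank}F\le k$, and
$$\mathbf S^\top F\mathbf X=k(\widehat\Gamma\theta_i)(j,h),\qquad\operatorname{tr}F=k\,b_i(j,h),\qquad\|F\mathbf X\|=\|\Pi R_h\mathbf X_j\| .$$

Let $\varphi$ be the density of $\mathbf X$, and let $|\epsilon|\le1/2$. The change of variables $x\mapsto x+\epsilon Fx$ gives
$$1=\det(I+\epsilon F)\int\varphi(x+\epsilon Fx)\,dx=\det(I+\epsilon F)\,\mathbb E\exp\!\Big(-\epsilon\,\mathbf S^\top F\mathbf X-\frac{\epsilon^2}2(F\mathbf X)^\top JF\mathbf X\Big).$$
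For $|z|\le1/2$ we have $|\log(1+z)-z|\le|z|^2$. Applying this to the eigenvalues gives $\log\det(I+\epsilon F)\ge\epsilon\operatorname{tr}F-\epsilon^2k$. Since $J\preceq\alpha^{-2}I$,
$$\mathbb E\exp\!\Big(-\epsilon(\mathbf S^\top F\mathbf X-\operatorname{tr}F)-\frac{\epsilon^2}{2\alpha^2}\|F\mathbf X\|^2-\epsilon^2k\Big)\le1 .$$

Apply Markov's inequality with $\epsilon=\pm(\alpha/B)\sqrt{u/k}$. Except with probability $2e^{-u}$,
$$|\mathbf S^\top F\mathbf X-\operatorname{tr}F|\le\frac u{|\epsilon|}+|\epsilon|\Big(\frac{\|F\mathbf X\|^2}{2\alpha^2}+k\Big).$$
On a quiet trajectory, the right side is at most $2(B/\alpha)\sqrt{uk}$. Hence, outside an event of probability $6m^2e^{-u}$, quietness implies
$$\|\widehat\Gamma\theta_i-b_i\|_\infty\le2\omega/\alpha\quad\text{for all }i.\tag{8}$$

*Step 2: a lower bound on $\widehat\Gamma$.* Since $\operatorname{Cov}(\mathbf X)\succeq\alpha^2I$, we may write $\mathbf X=\mathbf M+\alpha\mathbf Z$, with $\mathbf Z$ standard Gaussian and independent of $\mathbf M$. For $l=(j,h)$, put $\mu_l=\Pi R_h\mathbf M_j$ and $\zeta_l=\Pi R_h\mathbf Z_j$.

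Apply (2), and the Gaussian tail bound conditional on $\mathbf M$. Outside an event of probability $36m^2e^{-u}$, all pairs $l=(j,h)$, $l'=(j',h')$ satisfy
$$\big|\zeta_l^\top\zeta_{l'}-k\mathbf 1\{j=j'\}H_{hh'}\big|\le4\sqrt{uk},\qquad|\mu_l^\top\zeta_{l'}|\le\sqrt{2u}\,\|\mu_l\| .$$
In particular, $\|\zeta_l\|^2\le5k$. On a quiet trajectory, $\|\mu_l\|\le B\sqrt k+\alpha\sqrt{5k}$, so $|\mu_l^\top\zeta_{l'}|\le3\omega k$.

Now expand $\Delta^\top\widehat\Gamma\Delta=k^{-1}\|\sum_l\Delta_l(\mu_l+\alpha\zeta_l)\|^2$ and discard the nonnegative term that involves only the $\mu_l$. For every $\Delta\in\mathbb R^{3m}$,
$$\Delta^\top\widehat\Gamma\Delta\ge\alpha^2h_0\|\Delta\|^2-8\alpha\omega\|\Delta\|_1^2.\tag{9}$$

*Step 3: the error.* The exceptional events have total probability at most $\delta$. Suppose neither occurs and the trajectory is quiet. Put $\Delta=\widehat\theta_i-\theta_i$.

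By (8), $\|\widehat\theta_i\|_1\le\|\theta_i\|_1$. As $\theta_i$ is $s$-sparse, this gives $\|\Delta\|_1\le2\sqrt s\,\|\Delta\|$. Also $\|\widehat\Gamma\Delta\|_\infty\le4\omega/\alpha$. Thus (9) yields
$$(\alpha^2h_0-32s\alpha\omega)\|\Delta\|^2\le8\sqrt s\,(\omega/\alpha)\|\Delta\| .$$
Condition (5) says that $\omega\le\alpha^3h_0a/(64s\sigma^2)$. Therefore
$$\|\Delta\|\le\frac{16\sqrt s\,\omega}{\alpha^3h_0}\le\frac a{4\sigma^2}.$$
By (4), the output is correct. ∎

## Appendix C: Proof of Lemma IV.2

We first record an elementary bound, which is also used in Appendix D.

**Lemma C.1.** For each nonzero polynomial $v$ of degree $g$, there are points $\zeta_1,\dots,\zeta_g$ on the unit circle such that
$$|v(z)|\ge\|v\|_1\prod_{\iota=1}^g\frac{|z-\zeta_\iota|}4\qquad\text{for all }|z|=1 .$$

*Proof.* Write $v=c\prod_\iota(z-\lambda_\iota)/\max(1,|\lambda_\iota|)$. Each factor has coefficient $\ell_1$ norm at most two, so $|c|\ge2^{-g}\|v\|_1$.

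On the unit circle, each factor has modulus $|z-\lambda|$ for some $|\lambda|\le1$. Indeed, a root outside the disc may be replaced by $1/\bar\lambda_\iota$. If $\zeta$ is a nearest point of the circle to $\lambda$, then $|z-\zeta|\le2|z-\lambda|$. Multiply these bounds. ∎

Let $q_1,\dots,q_k$ be an orthonormal basis of $\mathcal Q$, and set $\psi=k^{-1}\sum_\nu|q_\nu|^2$. Then $\oint\psi=1$. Bessel's inequality gives $\psi\le(n-2)/k\le1/\gamma$ on the circle.

The vector $R_h^\top q$ is the coefficient vector of $z^{2+h}q$, indexed by times $1,\dots,n$. For a unit vector $w\in\mathbb R^3$, viewed as a polynomial of degree at most two, it follows that
$$w^\top Hw=\oint|w|^2\psi .$$

Apply Lemma C.1 to $w$. The points within distance $\gamma/2$ of some $\zeta_\iota$ have normalized measure at most $\gamma/2$. They carry at most half the mass of $\psi$. Elsewhere $|w|\ge(\gamma/8)^2$. Hence $w^\top Hw\ge\frac12(\gamma/8)^4=2^{-13}\gamma^4$. ∎

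## Appendix D: Proof of Lemma V.2

Fix $j$, $h$, and a unit vector $q\in\mathcal Q(r)$. Put $f=z^{2+h}q$. Then $\|f\|=1$, $f=r^\ell v$ with $\deg v\le k+2$, and
$$q^\top R_h\mathbf X_j=\sum_tf_tX_{j,t}.$$
We bound the mean and variance of this sum uniformly in $q$. Let $\rho=1-\eta/2$ and $\varepsilon=\exp(-\eta n/(32d))$.

*Step 1: the size of $v$.* Bernstein's inequality for polynomials gives $|r'|\le d$ on the unit circle. Hence $|r|\ge1-\eta/4$ on an arc $\mathcal I$ of half-angle $\vartheta=\eta/(4d)$. Since $\oint|f|^2=1$,
$$\operatorname{avg}_{\mathcal I}|v|^2\le\frac\pi\vartheta\,(1-\eta/4)^{-2\ell}.\tag{10}$$

Let $z$ be uniform on $\mathcal I$, and let $\zeta$ be any point of the circle. Their angular distance is at most $x$ with probability at most $x/\vartheta$. A chord is at least $2/\pi$ times the corresponding angle. Therefore
$$\operatorname{avg}_{\mathcal I}\log\frac{|z-\zeta|}4\ge\log\frac\vartheta{2\pi e}\ge\log\frac\vartheta{18}.$$
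Average the logarithm of Lemma C.1 over $\mathcal I$, and use Jensen's inequality with (10). This gives
$$\|v\|_1\le(72d/\eta)^{k+3}(1-\eta/4)^{-\ell}.$$
We have $\rho\le(1-\eta/4)^2$, $k+3\le2\gamma n$, and $\ell\ge n/(2d)-1$. Thus
$$\rho^\ell\|v\|_1(2\beta)^{k+3}\le e^{-\eta\ell/4}\Big(\frac{144d\beta}\eta\Big)^{k+3}\le\exp\!\Big(\frac14-\frac{\eta n}{8d}+\frac{\eta n}{16d}\Big)\le\varepsilon.\tag{11}$$
The last inequality uses $n\ge4/\gamma$.

*Step 2: the response to the noise.* For a polynomial $g$, define the divided difference
$$g[z,C]=\sum_{t\ge1}g_t\sum_{\iota=1}^tz^{\iota-1}C^{t-\iota}.$$
Iterating the dynamics gives
$$\sum_tf_tX_t=f(C)X_0+\sum_{\iota\ge1}G_\iota N_\iota,\qquad G_\iota=\sum_{t\ge\iota}f_tC^{t-\iota}.$$
Since $\sum_\iota z^{\iota-1}G_\iota=f[z,C]$, Parseval's identity applied to row $j$ yields
$$\operatorname{Var}\Big(\sum_tf_tX_{j,t}\Big)\le\sigma^2\oint\|f[z,C]\|^2.\tag{12}$$

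The product rule for divided differences gives
$$f[z,C]=v(z)\,r[z,C]\sum_{\iota=0}^{\ell-1}r(z)^{\ell-1-\iota}r(C)^\iota+v[z,C]\,r(C)^\ell.\tag{13}$$
Let $|z|=1$. The coefficients of $r$ have magnitude at most one, so $\|r[z,C]\|\le L:=d^2\beta^{d-1}$. Each of $|v(z)|$, $\|v(C)\|$, and $\|v[z,C]\|$ is at most $\|v\|_1(2\beta)^{k+3}$.

Put $\xi=\max(|r(z)|,\rho)\ge1/2$. Then $\|r(C)\|\le\rho^2\le\rho\xi$. The sum in (13) therefore has norm at most
$$\frac{\xi^{\ell-1}}{1-\rho}\le\frac{4\xi^\ell}\eta .$$
By (11), $\xi^\ell|v(z)|\le|f(z)|+\varepsilon$. The last term of (13) has norm at most $\varepsilon$. Hence
$$\|f[z,C]\|\le\frac{4L}\eta\big(|f(z)|+\varepsilon\big)+\varepsilon .$$
By (12), the standard deviation of the filtered sum is at most $9\sigma L/\eta$.

*Step 3: conclusion.* By (11), the mean of the filtered sum has magnitude at most $\|f(C)\|\,\|X_0\|\le\varepsilon\|X_0\|\le1$.

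Both bounds hold for every unit $q\in\mathcal Q(r)$. So $\Pi R_h\mathbf X_j$ is a Gaussian vector in a $k$-dimensional space, with mean of norm at most one and covariance at most $(9\sigma L/\eta)^2I$. By (1), except with probability $e^{-k/2}$,
$$\|\Pi R_h\mathbf X_j\|\le1+18\sigma L\sqrt k/\eta\le B\sqrt k .$$
A union bound over the $3m$ pairs $(j,h)$ finishes the proof. ∎

## Appendix E: Proof of Theorem VI.1

By adding independent covariates, assume $p=2^g$. Put $\nu=\sum_{\iota=0}^g2^{-\iota}<2$ and $G=(\Sigma-\nu I)^{1/2}$. For a horizon $n$, let $V=\lceil100(n+1)p^4\kappa\rceil$.

*The network.* Build the following layered network, with unit noise at every node.

1. For each $j\in[p]$, form a chain of $V$ nodes with weights one.
2. From the end of chain $j$, branch through a binary tree with weights $1/2$ to leaves $(j,l)$, $l\in[p]$.
3. Give leaf $(j,l)$ one child, with weight $p^2G_{lj}/\sqrt V$.
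4. For each $l$, combine the $p$ children with that index through a binary tree with weights $1/2$. Call its root $x_l$.
5. Add a node $y$, with weight $w_l$ from $x_l$.

All edges join consecutive layers, and each map between layers has norm at most one. Thus $\|C\|\le1$, and all degrees are at most $K$. Von Neumann's inequality states that $\|r(C)\|\le\max_{|z|=1}|r(z)|$ whenever $\|C\|\le1$ [24]. Hence $\|r(C)\|\le1$.

The network has $m=\operatorname{poly}(p,\kappa,n)$ nodes. We can therefore choose $n=\operatorname{poly}(K,1/a,\log(p\kappa))$ large enough for the assumed algorithm.

The matrix $C$ is nilpotent, so the network has a stationary law with covariance at most $mI$. Start from that law. By Markov's inequality, $\|X_0\|\le5m$ with probability at least $0.96$.

*The law of the roots.* Each chain ends in a variable of variance $V$. The chains therefore contribute $GG^\top$ to the covariance of $x=(x_1,\dots,x_p)$. The noise in stages 3 and 4 contributes $\nu I$.

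The noise in stage 2 has variance at most $4/3$ at each leaf and is independent across $j$. It contributes a matrix $E\succeq0$ with $\operatorname{tr}E\le2p^3\kappa/V$. Thus $x\sim\mathcal N(0,\Sigma+E)$.

*The simulation.* Group the variables according to the value of time minus layer. Different groups use disjoint noise variables, so they are independent. Exactly $n+1$ groups contain a value of $y$ at a time in $\{0,\dots,n\}$.

For each of these groups, take one regression sample as $(x,y)$. Draw the earlier layers from their Gaussian conditional law given $x$, which is known and does not involve $w$. The observed parts of all remaining groups can also be sampled without knowing $w$.

The only error is that the samples have covariance $\Sigma$ in place of $\Sigma+E$. The total Kullback–Leibler divergence is at most
$$\frac{n+1}2\operatorname{tr}(\Sigma^{-1}E)\le\frac1{200}.$$
By Pinsker's inequality, the simulated trajectory is within total variation $0.05$ of a true one. The assumed algorithm therefore returns the support of $w$, as the parent set of $y$, with probability at least $0.9\cdot0.96-0.05>0.8$. ∎

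## References

[1] C. J. Quinn, N. Kiyavash, and T. P. Coleman, "Directed information graphs," *IEEE Trans. Inf. Theory*, 2015. arXiv:1204.2003.

[2] J. Bento, M. Ibrahimi, and A. Montanari, "Learning networks of stochastic differential equations," *NIPS*, 2010.

[3] S. Basu and G. Michailidis, "Regularized estimation in sparse high-dimensional time series models," *Ann. Statist.*, 2015.

[4] F. Han, H. Lu, and H. Liu, "A direct estimation of high dimensional stationary vector autoregressions," *J. Mach. Learn. Res.*, 2015.

[5] S. Fattahi, N. Matni, and S. Sojoudi, "Learning sparse dynamical systems from a single sample trajectory," arXiv:1904.09396.

[6] R. Dahlhaus, "Graphical interaction models for multivariate time series," *Metrika*, 2000.

[7] A. Jung, G. Hannak, and N. Goertz, "Graphical LASSO based model selection for time series," *IEEE Signal Process. Lett.*, 2015.

[8] A. Tsiamis, I. Ziemann, N. Matni, and G. J. Pappas, "Statistical learning theory for control: A finite sample perspective," arXiv:2209.05423.

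[9] M. Simchowitz, H. Mania, S. Tu, M. I. Jordan, and B. Recht, "Learning without mixing: Towards a sharp analysis of linear system identification," *COLT*, 2018.

[10] T. Sarkar and A. Rakhlin, "Near optimal finite time identification of arbitrary linear dynamical systems," *ICML*, 2019.

[11] A. Marsden and E. Hazan, "Universal sequence preconditioning," arXiv:2502.06545; and "The power of second order methods for sequence preconditioning," arXiv:2605.08390.

[12] A. Greenbaum, "Generalizations of the field of values useful in the study of polynomial functions of a matrix," *Linear Algebra Appl.*, 2002.

[13] S. Misra, M. Vuffray, and A. Y. Lokhov, "Information theoretic optimal learning of Gaussian graphical models," *COLT*, 2020.

[14] J. Kelner, F. Koehler, R. Meka, and A. Moitra, "Learning some popular Gaussian graphical models without condition number bounds," *NeurIPS*, 2020.

[15] J. Kelner, F. Koehler, R. Meka, and D. Rohatgi, "On the power of preconditioning in sparse linear regression," arXiv:2106.09207; and "Feature adaptation for sparse linear regression," arXiv:2305.16892.

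[16] R.-D. Buhai, J. Ding, and S. Tiegel, "Computational-statistical gaps for improper learning in sparse linear regression," arXiv:2402.14103.

[17] E. Shen, T. Wu, M. Majid, and A. Moitra, "Learning Gaussian graphical models from a Glauber trajectory without mixing," arXiv:2606.31230.

[18] V. Tirukkonda and G. Dasarathy, "Mixing-free and signal-optimal learning of Gaussian graphical models from Glauber dynamics," arXiv:2607.18559.

[19] J. Besag, "Statistical analysis of non-lattice data," *The Statistician*, 1975.

[20] A. Hyvärinen, "Estimation of non-normalized statistical models by score matching," *J. Mach. Learn. Res.*, 2005.

[21] E. Candès and T. Tao, "The Dantzig selector: Statistical estimation when $p$ is much larger than $n$," *Ann. Statist.*, 2007.

[22] T. Cai, W. Liu, and X. Luo, "A constrained $\ell_1$ minimization approach to sparse precision matrix estimation," *J. Amer. Statist. Assoc.*, 2011.

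[23] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford University Press, 2013.

[24] J. von Neumann, "Eine Spektraltheorie für allgemeine Operatoren eines unitären Raumes," *Math. Nachr.*, 1951.
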